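# The traceability interval and the noncommutative integral of limit fractals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guido and Isola attached spectral triples to limit fractals. Under an open set condition they identified the resulting integrals with limit measures, and they computed the interval of admissible exponents when all ratios of each level are equal. We compute this interval for unequal ratios, by a max–min formula in the partial pressures. Their formula persists when the logarithmic spreads of the ratios are square summable, and this condition is sharp. For uniformly unequal ratios, the interval is a point exactly when the box dimension exists. We also extend their integration theorem to nonlinear conformal systems with arbitrary overlaps and, for Hölder functions, to traces that are neither positive nor continuous.

## 1. Introduction

### 1.1 Setting

Let $X$ be a compact metric space, with distance $|x-y|$. For $n\ge1$ and $1\le j\le p_n<\infty$, let $w_{nj}:X\to X$ be injective maps with Lipschitz constants at most $e^{-a}$, where $a>0$. Put
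$$\Sigma_n=\prod_{k\le n}\{1,\dots,p_k\},\qquad \Sigma=\bigcup_{n\ge0}\Sigma_n,\qquad w_\sigma=w_{1\sigma_1}\circ\cdots\circ w_{n\sigma_n},$$
and $F=\bigcap_n\bigcup_{\sigma\in\Sigma_n}w_\sigma X$. If the maps are Euclidean similarities with ratios $\lambda_{nj}$, then $F$ is a *limit fractal*, and $\lambda_\sigma$ denotes the ratio of $w_\sigma$. It is a *translation fractal* if $\lambda_{nj}=\lambda_n$ for all $j$.

For each $n\ge0$ choose a finite nonempty family $(x^+_{ni},x^-_{ni})_{i\in I_n}$ of pairs of distinct points of $X$. Let $E$ be the set of all $\xi=(\sigma,i,\pm)$ with $\sigma\in\Sigma_n$, $i\in I_n$, $n\ge 0$. Put
$$x_\xi=w_\sigma x^\pm_{ni},\qquad r_\xi=|w_\sigma x^+_{ni}-w_\sigma x^-_{ni}|.$$
On $\ell^2(E)$, let $f\in C(X)$ act diagonally by $f(x_\xi)$, and let $D\delta_{(\sigma,i,\pm)}=r_\xi^{-1}\delta_{(\sigma,i,\mp)}$. Both spectral triples of [GI2] have this form. The first uses fixed pairs, and the second uses the pairs $(x_\emptyset,w_{n+1,i}x_\emptyset)$.

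Let $\mathcal I_\alpha$ be the two-sided ideal generated by $|D|^{-\alpha}$. A *singular trace* is a linear functional on $\mathcal I_\alpha$ that vanishes on finite rank operators and on commutators with bounded operators. We call $\alpha>0$ a *traceability exponent* if some positive singular trace is nonzero on $|D|^{-\alpha}$. By [GI1], these exponents form an interval $[\underline\delta,\overline\delta]\cap(0,\infty)$.

### 1.2 Previous results

Guido and Isola [GI2] assume the open set condition with a regular open set, and prove the following.

**(A)** For every limit fractal, every positive singular trace $\tau$ on $\mathcal I_\alpha$ and every continuous $f$,
$$\tau(f|D|^{-\alpha})=\tau(|D|^{-\alpha})\int f\,d\mu_\alpha ,\tag{1}$$
where $\mu_\alpha$ is the limit measure [GI2, Theorems 2.10 and 2.16].

**(B)** For translation fractals with $2\le p_n\le p$,
$$\underline\delta=\liminf_{n,k\to\infty}\frac{\sum_{j=n}^{n+k}\log p_j}{\sum_{j=n}^{n+k}\log(1/\lambda_j)},\qquad 
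\overline\delta=\limsup_{n,k\to\infty}\frac{\sum_{j=n}^{n+k}\log p_j}{\sum_{j=n}^{n+k}\log(1/\lambda_j)}.\tag{2}$$
These numbers equal the classical tangential dimensions of $F$ [GI2, Theorem 2.17 and Corollary 2.18].

For self-similar sets the interval is a point [GI1, GI2]. Later integration formulas, for nested fractals [GI3] and for multifractal and Gibbs measures [FS, S, KS], concern autonomous systems and Dixmier traces. Ponge and Tian [PT] characterize measurability with respect to all traces on ideals defined by regularly varying functions. The eigenvalues here need not vary regularly.

On the classical side, the Assouad and quasi-Assouad dimensions of large classes of such sets are known for unequal ratios [LLMX, MX]. I know of no computation of the traceability interval for non-autonomous systems with unequal ratios.

### 1.3 New results

For a limit fractal put
$$P_n(s)=\sum_{k\le n}\log\sum_j\lambda_{kj}^s,\qquad b_n=\max_{i,j}\log\frac{\lambda_{ni}}{\lambda_{nj}},\qquad V_n=\sum_{k\le n}b_k^2 .$$
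Call the system *balanced* if, for some constants $p$ and $b$,
$$2\le p_n\le p,\qquad b_n\le b,\qquad \sup_n|I_n|<\infty,\qquad \inf_{n,i}|x^+_{ni}-x^-_{ni}|>0.$$
For the triples of [GI2], the last two conditions follow from the first. The balanced class contains all the fractals in (B). It also contains every limit fractal with the open set condition, $p_n\ge2$ and $\inf\lambda_{nj}>0$. We do not assume any separation.

**Theorem 1.** *For a balanced limit fractal, define*
$$g(t)=\max_{n\ge0}\ \inf_{s\ge0}\ \bigl(P_n(s)+st\bigr),\qquad t\ge0 .$$
*Then*
$$\underline\delta=\liminf_{t,h\to\infty}\frac{g(t+h)-g(t)}h,\qquad \overline\delta=\limsup_{t,h\to\infty}\frac{g(t+h)-g(t)}h .$$
*Moreover:*

*(a) If $\sum b_n^2<\infty$, then (2) holds with $\lambda_n$ the geometric mean of $\lambda_{n1},\dots,\lambda_{np_n}$.*

*(b) Suppose $\sum b_n^2=\infty$, and choose any maximizing $n$ for each $t$. For large $t$ the infimum is attained at a unique point $s(t)$, and $\underline\delta=\liminf s(t)$, $\overline\delta=\limsup s(t)$.*

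Formula (2) is the case $b_n\equiv0$. To describe what happens in case (b), let
$$S(\sigma)=-\log\lambda_\sigma,\qquad N(t)=\#\{\sigma\in\Sigma:S(\sigma)\le t\},$$
and let $\underline d,\overline d$ be the lower and upper limits of $t^{-1}\log N(t)$. Under the open set condition and $\inf\lambda_{nj}>0$, these are the box dimensions of $F$. Indeed, there are between $N(t)$ and $pN(t)$ minimal words with $S>t$, and the usual volume argument applies to them.

**Theorem 2.** *Consider balanced limit fractals with $\inf\lambda_{nj}>0$.*

*(a) If $V_n\to\infty$ and $P_n(d)=o(V_n)$ for some $d>0$, then $d$ is the only traceability exponent.*

*(b) If $\liminf V_n/n>0$, then*
$$\overline d-\underline d\ \le\ \overline\delta-\underline\delta\ \le\ C\,(\overline d-\underline d)^{1/2}.$$
*Here $C$ depends only on $a$, $p$ and positive lower bounds for $\inf\lambda_{nj}$ and $\liminf V_n/n$. The power $1/2$ is optimal.*

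*(c) Let $(b_n)$ be any bounded nonnegative sequence with $\sum b_n^2=\infty$, and let $0<d_-<d<d_+<1$. There is a strongly separated limit fractal in $[0,1]$ with these spreads $b_n$ whose only traceability exponent is $d$, and whose lower and upper tangential dimensions are $d_-$ and $d_+$ at every point.*

For example, suppose finitely many ratio vectors are used, with limiting frequencies, and one of positive frequency has two different entries. Then (a) applies. The modified Sierpiński gasket of [GI2, Example 1.5] uses two patterns with frequency $1/2$ each, and has interval $[\log3/\log2,\ \log6/\log3]$. Decreasing one of its three ratios $1/2$ by any amount collapses this interval to a point.

Next we extend (A). Call a system *conformal* if the functions
$$q_{nj}(x,y)=\log\frac{|w_{nj}x-w_{nj}y|}{|x-y|}$$
extend to Hölder functions on $X\times X$ with a common exponent and constant. Examples are:

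- similarities;
- $C^1$ maps of an interval with uniformly Hölder $\log|w_{nj}'|$;
- maps univalent on a fixed domain containing $X\subset\mathbb C$, by Koebe distortion.

Define $q_\sigma$ by the chain rule, and put $|w'_\sigma|(x)=\exp q_\sigma(x,x)$.

**Theorem 3.** *For any conformal system and any $\alpha>0$, the weak limit*
$$\mu_\alpha=\lim_{n\to\infty}\frac{\sum_{\sigma\in\Sigma_n}|w_\sigma'|(x)^\alpha\,\delta_{w_\sigma x}}{\sum_{\sigma\in\Sigma_n}|w_\sigma'|(x)^\alpha}$$
*exists and is independent of $x$. Formula (1) holds for every $f\in C(X)$ and every positive singular trace on $\mathcal I_\alpha$. Neither separation nor balance is required.*

For similarities, $\mu_\alpha$ is the limit measure of [GI2].

**Theorem 4.** *Consider a balanced limit fractal, and let $f$ be Hölder of exponent $\theta>0$. If $\underline d=\overline d>0$, or if $\alpha+\theta>\overline\delta$, then (1) holds for every singular trace on $\mathcal I_\alpha$, without positivity or continuity.*

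Examples in Sections 5 and 6 show that conformality cannot be dropped from Theorem 3, and that the threshold $\overline\delta$ in Theorem 4 cannot be lowered in general. We do not compute the interval for unbalanced or nonlinear systems.

## 2. Growth indices

For a nondecreasing function $H$ on a half-line, let $\underline\iota(H)$ and $\overline\iota(H)$ be the lower and upper limits of $(H(t+h)-H(t))/h$ as $t,h\to\infty$. Monotonicity and subdivision of intervals give two facts.

**(I1)** $\overline\iota(H)$ is the infimum of those $\beta$ for which $H(y)-H(x)\le\beta(y-x)+C_\beta$ for all $x\le y$. Likewise, $\underline\iota(H)$ is the supremum of those $\beta$ for which $H(y)-H(x)\ge\beta(y-x)-C_\beta$ for all $x\le y$.

**(I2)** For every fixed $h>0$,
$$\liminf_{t\to\infty}\frac{H(t+h)-H(t)}h\le\underline\iota(H)\le\overline\iota(H)\le\limsup_{t\to\infty}\frac{H(t+h)-H(t)}h .$$

Let $r_1\ge r_2\ge\cdots$ be the eigenvalues of $|D|^{-1}$, and put $R(u)=-\log r_{\lceil e^u\rceil}$. The theorem of [GI1] on traceability exponents, recalled in [GI2, Theorem 2.3], states that
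$$\underline\delta=1/\overline\iota(R),\qquad \overline\delta=1/\underline\iota(R).\tag{3}$$

Put $\mathcal N(t)=\#\{k:r_k\ge e^{-t}\}$. Once their jumps are filled in, the graphs of $R$ and $\log\mathcal N$ are mirror images. By (I1), $\underline\delta$ and $\overline\delta$ are therefore the indices of $\log\mathcal N$. For a balanced system, $N(t-C)\le\mathcal N(t)\le CN(t+C)$. Hence
$$\underline\delta=\underline\iota(\log N),\qquad\overline\delta=\overline\iota(\log N).\tag{4}$$

A word with $S\le t+h$ arises from a word with $S\le t$ by appending at most $\lceil h/a\rceil$ letters. Thus $N(t+h)\le2p^{1+h/a}N(t)$, and
$$\underline\delta\le\underline d\le\overline d\le\overline\delta\le a^{-1}\log p.\tag{5}$$

*Remark.* For the first triple, [GI2, Theorem 2.13] states (2) without a bound on $p_n$, but the bound cannot simply be omitted. If $p_n=n+1$ and $\lambda_n=p_n^{-2}$, then $\log\mathcal N$ has arbitrarily long flat pieces and arbitrarily large jumps. So $\underline\delta=0$ and $\overline\delta=\infty$, whereas (2) gives $1/2$.

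## 3. Proof of Theorem 1

The difference $\log N-g$ need not be bounded, and an unbounded error could change the indices. We show that the error is small on a scale at which both functions are semiconvex, and that this is enough.

Put $v=a^{-1}\log(2p)$, so that $\sum_j\lambda_{nj}^v\le1/2$. In this section, constants depend only on $a,b,p$.

### 3.1 One level

For $0\le s\le v$, give $\sigma\in\Sigma_n$ the probability $\lambda_\sigma^se^{-P_n(s)}$, and write $\mathbb E_{n,s}$ for the expectation. Then $S$ is a sum of $n$ independent variables. Its mean is $t_n(s):=-P_n'(s)$ and its variance is $P_n''(s)$.

The $k$th summand is at least $a$. It ranges in an interval of length $b_k$, and takes each endpoint with probability at least $e^{-vb}/p$. Therefore
$$P_n''(s)\asymp V_n,\qquad t_{n+1}(s)\ge t_n(s)+a,\qquad t_0(s)=0.\tag{6}$$

Define
$$\gamma_n(t)=\min_{0\le s\le v}\bigl(P_n(s)+st\bigr),\qquad M_n(t)=\sum_{\sigma\in\Sigma_n}\min\bigl(1,e^{v(t-S(\sigma))}\bigr).$$
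The minimum is attained at the point $s_n(t)$ equal to $0$ if $t\ge t_n(0)$, to $v$ if $t<t_n(v)$, and otherwise to the solution of $t_n(s)=t$. If $V_n>0$, then $\gamma_n'=s_n$, and $s_n$ is $C/V_n$-Lipschitz on $\mathbb R$ by (6). Put $\eta_n=\min(s_n,v-s_n)$.

The next lemma uses the classical tilting method of Cramér and Bahadur–Rao.

**Lemma 1.** *Uniformly in $n$ and $t$,*
$$M_n(t)\asymp\frac{e^{\gamma_n(t)}}{1+\eta_n(t)\sqrt{V_n}} .$$

*Proof.* For $s\in[0,v]$, put $k_s(y)=\min(e^{sy},e^{-(v-s)y})$ and $\eta=\min(s,v-s)$. Then
$$M_n(t)=e^{P_n(s)+st}\,\mathbb E_{n,s}\,k_s(S-t).$$
We have $e^{-v|y|}\le k_s(y)\le e^{-\eta|y|}$, with equality on the right on one of the two half-lines.

Let $Y=S-t_n(s)$, and let $B\asymp\sqrt{V_n}$ be its standard deviation. We claim that
$$\mathbb E_{n,s}k_s(Y)\asymp(1+\eta B)^{-1}.\tag{7}$$
The centred summands are bounded by $b$, so their third absolute moments sum to at most $bB^2$. By the Berry–Esseen theorem [F, XVI.5], the distribution function of $Y/B$ differs from the standard normal one by at most $C/B$ when $B>0$.

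Hence there is a constant $h_0\ge1$ with the following property when $B\ge h_0$. Every interval of length $h_0$ has $Y$-probability at most $C/B$, and at least $1/B$ if it lies in $[-B,B]$. Summing over consecutive intervals gives
$$\frac1B\sum_{j=1}^{\lfloor B/h_0\rfloor}e^{-\eta jh_0}\le\mathbb E_{n,s}k_s(Y)\le\min\Bigl(1,\frac CB\sum_{j\ge0}e^{-\eta jh_0}\Bigr).$$
Since $\eta\le v$, this proves (7) for $B\ge h_0$. For $B<h_0$, Jensen's inequality gives $e^{-vh_0}\le\mathbb E_{n,s}k_s(Y)\le1$, and (7) holds again.

This proves the lemma for $t_n(v)\le t\le t_n(0)$. For $t>t_n(0)$, the expectation $\mathbb E_{n,0}k_0(S-t)$ lies between its value at $t_n(0)$ and $1$, so it is $\asymp1$. For $t<t_n(v)$, argue in the same way with $s=v$. ∎

### 3.2 The relevant levels

For $t\ge0$ put
$$\ell(t)=\max\{n:t_n(0)\le t\},\qquad m(t)=\max\{n:t_n(v)\le t\},$$
$$W(t)=\{\ell(t),\dots,m(t)+1\},\qquad L(t)=1+V_{m(t)}.$$
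Then $\ell\le m$, and $\ell(t)\to\infty$. The function $L$ is nondecreasing, and (6) gives
$$L(t)\le1+b^2t/a,\qquad L(t+h)\le L(t)+b^2(1+h/a)\quad(h\ge0).\tag{8}$$
Let $M=\sum_nM_n$ and $\gamma=\max_n\gamma_n$.

**Lemma 2.** *For $t\ge0$:*

1. *$|W(t)|\le CL(t)$, and $1+V_n\asymp L(t)$ for $n\in W(t)$.*
2. *$N(t)\asymp M(t)\asymp\sum_{n\in W(t)}M_n(t)$.*
3. *Every $n$ maximizing $\gamma_n(t)$ lies in $W(t)$, and $g(t)\le\gamma(t)\le g(t)+\log p$.*

*Consequently,*
$$|\log N(t)-g(t)|\le C+\log L(t).\tag{9}$$

*Proof.* If $m>\ell$, then
$$a(m-\ell-1)\le t_m(v)-t_{\ell+1}(v)\le t_{\ell+1}(0)-t_{\ell+1}(v)\le CV_{\ell+1}.$$
Thus in all cases $|W|\le C(1+V_\ell)$. Also $V_{m+1}\le V_\ell+b^2|W|$. This proves part 1.

For $n\le\ell$, the number $e^{\gamma_n(t)}=p_1\cdots p_n$ at least doubles at each step. For $n\ge m+1$, the number $e^{\gamma_n(t)}=e^{P_n(v)+vt}$ at least halves at each step. In both ranges $\eta_n(t)=0$. So the maximizers lie in $W$, and Lemma 1 gives $M\asymp\sum_{n\in W}M_n$.

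Every word with $S>t$ has a shortest prefix with $S>t$. There are at most $pN(t)$ such prefixes. Each contributes, together with its descendants, at most $\sum_{k\ge0}2^{-k}=2$ to $M(t)$. Hence $N\le M\le(1+2p)N$, which completes part 2.

Clearly $g\le\gamma$. For $n\le m$, the function $P_n(s)+st$ is nondecreasing on $s\ge v$, so $\gamma_n(t)\le g(t)$. Moreover $\gamma_{m+1}\le\gamma_m+\log p$. This completes part 3.

Finally, Lemma 1 gives $ce^{\gamma}L^{-1/2}\le M\le CLe^\gamma$, and (9) follows. ∎

### 3.3 Semiconvexity

In this subsection assume $V_n\to\infty$, so that $L(t)\to\infty$. Call a nondecreasing function $H$ *semiconvex with slopes* $s(t)\in[0,v]$ if
$$H(t+h)\ge H(t)+s(t)h-C-\frac{Ch^2}{L(t)}\tag{10}$$
for all large $t$ and all $h\ge-t$.

**Lemma 3.** *Both $\gamma$ and $\log M$ are semiconvex. For $\gamma$ one may take $s(t)=s_n(t)$, where $n$ is any maximizer of $\gamma_n(t)$.*

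*Proof.* Fix a large $t$, and write $L=L(t)$. For $n\in W(t)$ we have $V_n\asymp L$, so $s_n$ and $\eta_n$ are $C/L$-Lipschitz on $\mathbb R$. Thus
$$\gamma_n(t+h)\ge\gamma_n(t)+s_n(t)h-Ch^2/L .$$
Taking $n$ to be a maximizer proves the assertion about $\gamma$.

Next,
$$\log\frac{1+\eta_n(t+h)\sqrt{V_n}}{1+\eta_n(t)\sqrt{V_n}}\le\frac{C|h|}{\sqrt L}\le C+\frac{Ch^2}L .$$
Lemma 1 therefore gives
$$M_n(t+h)\ge M_n(t)\exp\bigl(s_n(t)h-C-Ch^2/L\bigr).$$
Sum over $n\in W(t)$, and apply Jensen's inequality and part 2 of Lemma 2. This gives (10) for $\log M$, where $s(t)$ is the average of the $s_n(t)$, $n\in W(t)$, with weights $M_n(t)$. ∎

**Lemma 4.** *Let $H$ be semiconvex with slopes $s(t)$. Let $K$ be nondecreasing, with $K-H=o(L)$. Then*
$$\underline\iota(K)\le\liminf s(t)\le\underline\iota(H)\le\overline\iota(H)\le\limsup s(t)\le\overline\iota(K).$$

*Proof.* For fixed $h>0$, (10) gives, as $t\to\infty$,
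$$H(t+h)-H(t)\ge s(t)h-C-o(1),\qquad H(t)-H(t-h)\le s(t)h+C+o(1).$$
Apply (I2) and let $h\to\infty$. This proves the inner inequalities.

Now take $h=\varepsilon L(t)$, with $\varepsilon>0$ small and fixed. Then $h\to\infty$. By (8), $t-h\to\infty$ and $L(t\pm h)\le CL(t)$. Hence $K-H=o(h)$ at the points $t$ and $t\pm h$, and (10) gives
$$\frac{K(t+h)-K(t)}h\ge s(t)-C\varepsilon-o(1),\qquad\frac{K(t)-K(t-h)}h\le s(t)+C\varepsilon+o(1).$$
Let $t\to\infty$ and then $\varepsilon\to0$. This proves the outer inequalities. ∎

### 3.4 Conclusion

Suppose $V_n\to\infty$. By Lemma 2, $\log M-\gamma=o(L)$. Apply Lemma 4 with $(H,K)=(\gamma,\log M)$, and then with the roles reversed. The two functions have the same indices, and these equal $\liminf s(t)$ and $\limsup s(t)$ for any choice of maximizers of $\gamma_n(t)$. Since $\log M-\log N$ and $\gamma-g$ are bounded, (4) gives the main formula.

By (5), $\overline\delta<v$. Hence for large $t$ every maximizer has $s_n(t)<v$. By strict convexity, $s_n(t)$ is then the unique minimizer over all $s\ge0$. So $g(t)=\gamma(t)$, and the two max–min problems have the same solutions. This proves (b).

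Suppose instead that $V_n$ is bounded. Then (9) and (4) give the main formula directly. Also $|W(t)|$ is bounded, and $\gamma_n\le\log(p_1\cdots p_n)$ with equality for $n=\ell(t)$. Therefore
$$g(t)=\log(p_1\cdots p_{\ell(t)})+O(1).$$
The step function on the right jumps by $\log p_n\in[\log2,\log p]$ at $t_n(0)=\sum_{k\le n}\log(1/\lambda_k)$, where the $\lambda_k$ are the geometric means. For $\beta>0$, the upper inequality in (I1) is thus equivalent to
$$\sum_{j\in J}\log p_j\le\beta\sum_{j\in J}\log(1/\lambda_j)+C'_\beta$$
for all finite intervals $J\subset\mathbb N$, and similarly for the lower inequality. This gives (2) and proves (a). ∎

## 4. Proof of Theorem 2

Choose $A$ with $\lambda_{nj}\ge e^{-A}$. For $0\le d\le v$ we have
$$\min_{n\in W(t)}P_n(d)-dA\ \le\ \gamma(t)-dt\ \le\ \max_{n\in W(t)}P_n(d).\tag{11}$$
The upper bound follows from part 3 of Lemma 2. For the lower bound, take the largest $n$ with $t_n(d)\le t$. Then $n\in W(t)$ and $t-t_n(d)\le A$, while $\gamma(t)\ge\gamma_n(t_n(d))=P_n(d)+d\,t_n(d)$.

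**Part (a).** Since $P_n(d)=o(n)$ and $P_n(v)\le-n\log2$, we have $d<v$. By (11) and Lemma 2, $\gamma(t)-dt=o(L(t))$. Apply Lemma 4 with $H=\gamma$ and $K(t)=dt$.

**Part (b).** The first inequality is contained in (5). Put $\Delta=\overline d-\underline d\le v$. Since $m(t)\ge t/A-1$, we have $L(t)\ge ct$ for large $t$. By (8) and (9), $\gamma(t)/t$ has lower and upper limits $\underline d$ and $\overline d$.

Apply (10) to $\gamma$ with $h=\pm\varepsilon t$, where $0<\varepsilon\le1/2$. This gives
$$\pm\varepsilon s(t)-C\varepsilon^2\le(1\pm\varepsilon)\overline d-\underline d+o(1).$$
Thus $|s(t)-\overline d|\le C\varepsilon+\Delta/\varepsilon+o(1)$. Take $\varepsilon=\frac12\sqrt{\Delta/v}$, or let $\varepsilon\to0$ if $\Delta=0$, and use Theorem 1(b).

*Optimality.* For small $\varepsilon>0$, put $n_j=10^j$ and
$$\Theta_n=\sum_{j\ge1}\max(0,\ \varepsilon n_j-|n-n_j|).$$
At level $n$ use the two ratios $2^{\Theta_n-\Theta_{n-1}}/4$ and $2^{\Theta_n-\Theta_{n-1}}/8$. We may take $a=\log2$, $A=4\log2$ and $v=2$, and we have $V_n=n\log^22$. All constants below are therefore independent of $\varepsilon$.

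Let $4^{-d}+8^{-d}=1$. Then $P_n(d)=d\,\Theta_n\log2\in[0,C\varepsilon n]$, and (11) gives
$$d\le\underline d\le\overline d\le d+C\varepsilon .$$
Put $T=t_{n_j}(d)$ and $T'=T-\kappa\sqrt\varepsilon\,n_j$. The constant $\kappa$ is chosen below, and $\varepsilon$ is then taken so small that $T'\ge T/2$. We have
$$\gamma(T)-dT\ge P_{n_j}(d)=d\,\varepsilon n_j\log2 .$$

Every $n\in W(T')$ satisfies $n\le4n_j+1$. If $|n-n_j|>\varepsilon n_j$, it follows that
$$\gamma_n(T')-dT'\le P_n(d)\le P_{n_j}(d)/10 .$$
If $|n-n_j|\le\varepsilon n_j$, use the test value $s=d+\sqrt\varepsilon$. By Taylor's formula and $|t_n(d)-T|\le A\varepsilon n_j$,
$$\gamma_n(T')-dT'\le P_n(d)+\sqrt\varepsilon\,(T'-t_n(d))+C\varepsilon n_j\le(C'-\kappa)\varepsilon n_j .$$
Choose $\kappa=C'$. Then $\gamma$ has average slope at least $d+c\sqrt\varepsilon$ on $[T',T]$. Letting $j\to\infty$ gives $\overline\delta\ge d+c\sqrt\varepsilon$.

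Hence $\overline\delta-\underline\delta\ge c\sqrt\varepsilon-C\varepsilon$, while $\overline d-\underline d\le C\varepsilon$. No power larger than $1/2$ is possible.

**Part (c).** Given $d_n\in\{d_-,d_+\}$, define
$$\lambda_{n1}=(1+e^{-d_nb_n})^{-1/d_n},\qquad\lambda_{n2}=e^{-b_n}\lambda_{n1},$$
so that $\lambda_{n1}^{d_n}+\lambda_{n2}^{d_n}=1$. Let $w_{n1}x=\lambda_{n1}x$ and $w_{n2}x=1-\lambda_{n2}(1-x)$. By compactness, the ratios and the gaps $1-\lambda_{n1}-\lambda_{n2}$ are bounded away from zero. The increment $P_n(d)-P_{n-1}(d)$ lies in $[c,C]$ if $d_n=d_+$, and in $[-C,-c]$ if $d_n=d_-$.

Use $d_+$ until $P_n(d)\ge1+\sqrt{V_n}$, then use $d_-$ until $P_n(d)\le0$, and repeat. Every run ends, because $\sqrt{V_n}\le b\sqrt n$. The run lengths tend to infinity, because $V_n\to\infty$. Since $|P_n(d)|\le C+\sqrt{V_n}$, part (a) shows that $d$ is the only exponent.

Let $n(\varepsilon,r)$ be the number of balls of radius $\varepsilon r$ needed to cover $F\cap\overline B(x,r)$. The tangential dimensions at $x$ are the iterated lower and upper limits of $\log n(\varepsilon,r)/\log(1/\varepsilon)$, first as $r\to0$ and then as $\varepsilon\to0$.

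Because the gaps are uniform, $F\cap\overline B(x,r)$ lies between two sets $F\cap w_\sigma[0,1]$ with $\lambda_\sigma\asymp r$. The covering number of such a set at scale $\varepsilon r$ is comparable to the number of minimal continuations $\rho$ of $\sigma$ with ratio $\lambda_\rho\le\varepsilon$. These continuations satisfy
$$\lambda_\rho\asymp\varepsilon,\qquad\sum_\rho\lambda_\rho^{d_+}\le1\le\sum_\rho\lambda_\rho^{d_-},$$
with equality on the corresponding side when all their levels lie in one run.

Thus $c\varepsilon^{-d_-}\le n(\varepsilon,r)\le C\varepsilon^{-d_+}$. For each $\varepsilon$, both orders of magnitude occur for arbitrarily small $r$. The tangential dimensions are therefore $d_-$ and $d_+$. ∎

## 5. Proof of Theorem 3

We combine the exchange of prefixes in [GI2, Proposition 2.15] with an idea of Connes and Sullivan [C, IV.3], who identify a trace measure through its transformation law. Working on the code space makes separation unnecessary. Steps 1 and 2 are a version of the known existence and uniqueness of sequential Gibbs measures (compare [DH, Appendix B]). We include the proof since $p_n$ may be unbounded.

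Let $\Omega_n=\prod_{k>n}\{1,\dots,p_k\}$, and let $\pi_n:\Omega_n\to X$ be the coding map of the system starting at level $n+1$. For a finite word $\rho$, write $\hat\rho=\rho111\cdots$.

For a measure $\nu$ on $\Omega_0$ and $u\in\Sigma_n$, define $\nu_u$ on $\Omega_n$ by $\nu_u(B)=\nu(uB)$. Call a probability measure $\nu$ *conformal* if, for every $n$, the measure
$$(|w_u'|\circ\pi_n)^{-\alpha}\,\nu_u\tag{12}$$
does not depend on $u\in\Sigma_n$.

**Step 1: uniqueness.** By the chain rule, uniform contraction and the Hölder bound, the oscillation of $q_u$ is bounded independently of $u$. Hence every conformal $\nu$ gives the cylinder $[u]$ the mass
$$\nu[u]\asymp|w_u'|(x)^\alpha\Big/\sum_{u'\in\Sigma_n}|w_{u'}'|(x)^\alpha ,$$
with uniform constants.

There is therefore a largest $c\in(0,1]$ such that $\nu\ge c\nu'$ for all conformal $\nu,\nu'$. If $c<1$, then $(\nu-c\nu')/(1-c)$ is conformal, so it dominates $c\nu'$. This gives $\nu\ge(c+c(1-c))\nu'$ for all pairs, a contradiction. Hence there is at most one conformal measure.

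**Step 2: existence.** Let $\nu^k=Z_k^{-1}\sum_{\sigma\in\Sigma_k}|w_\sigma'|(x)^\alpha\delta_{\hat\sigma}$, where $Z_k$ normalizes the mass. Fix $u\in\Sigma_n$ and $\psi\in C(\Omega_n)$. We have $|w_{u\rho}'|(x)=|w_u'|(w_\rho x)\,|w_\rho'|(x)$, and $|w_\rho x-\pi_n\hat\rho|\to0$ uniformly as $|\rho|\to\infty$. Thus
$$\int\psi\,(|w_u'|\circ\pi_n)^{-\alpha}\,d\nu^k_u=Z_k^{-1}\sum_{|\rho|=k-n}\psi(\hat\rho)\,|w_\rho'|(x)^\alpha+o(1).$$
The sum does not depend on $u$, so every weak limit point of $(\nu^k)$ is conformal. By Step 1, $\nu^k$ converges to the unique conformal measure $\nu$. Consequently the limit defining $\mu_\alpha$ exists and equals $(\pi_0)_*\nu$.

**Step 3: the trace.** Put $T=|D|^{-\alpha}$. If $\tau(T)=0$, both sides of (1) vanish by positivity. So assume $\tau(T)=1$.

Then $\Phi(\phi)=\tau(\operatorname{diag}(\phi)\,T)$ is a state on $\ell^\infty(E)$. It vanishes on finitely supported functions, and hence on $c_0(E)$. Define a probability measure $\tilde\nu$ on $\Omega_0$ by
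$$\int\psi\,d\tilde\nu=\Phi\bigl((\sigma,i,\pm)\mapsto\psi(\hat\sigma)\bigr),\qquad\psi\in C(\Omega_0).$$
Since $f(x_\xi)-f(\pi_0\hat\sigma)$ belongs to $c_0(E)$, we have $\tau(fT)=\int f\circ\pi_0\,d\tilde\nu$.

Fix $\psi\in C(\Omega_n)$. For $u\in\Sigma_n$, let $A_u$ be the diagonal operator whose entry at $\xi=(u\rho,i,\pm)$ is
$$\psi(\hat\rho)\,|w_\rho x^+_{ki}-w_\rho x^-_{ki}|^\alpha,\qquad k=n+|\rho|,$$
and whose other entries are zero. This entry equals
$$r_\xi^\alpha\,\psi(\hat\rho)\exp\bigl(-\alpha q_u(w_\rho x^+_{ki},w_\rho x^-_{ki})\bigr)=r_\xi^\alpha\bigl(\psi(\hat\rho)\,|w_u'|(\pi_n\hat\rho)^{-\alpha}+o(1)\bigr)$$
as $|\rho|\to\infty$. Thus $A_u\in\mathcal I_\alpha$, and $\tau(A_u)$ is the integral of $\psi$ against the measure (12) formed from $\tilde\nu$.

Exchanging the prefixes $u$ and $u'$ permutes $E$ and conjugates $A_u$ to $A_{u'}$. So $\tau(A_u)=\tau(A_{u'})$, and $\tilde\nu$ is conformal. By Step 1, $\tilde\nu=\nu$, which proves (1). ∎

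**Example: one non-conformal level can make the integral depend on the trace.** On the closed unit disc, let $w_{nj}x=A_{nj}x+(-1)^j(\frac12,0)$ for $j=1,2$, where
$$A_{11}=\operatorname{diag}(\tfrac14,\tfrac1{16}),\qquad A_{12}=\operatorname{diag}(\tfrac1{16},\tfrac14),\qquad A_{nj}=\tfrac14U_n\quad(n\ge2).$$
Use the single pair $(1,0),(0,0)$. Choose rotations $U_n$ so that $U_2\cdots U_n(1,0)$ equals $(1,0)$ and $(0,1)$ on alternate ranges $k!\le n<(k+1)!$.

The eigenvalues of $T=|D|^{-1/2}$ at level $n$ are $\asymp2^{-n}$. The words starting with $1$ and with $2$ contribute $1$ and $\frac12$ to their sum in the first case, and $\frac12$ and $1$ in the second.

Let $f\ge0$ be continuous, equal to $1$ on $w_{11}X$ and to $0$ on $w_{12}X$. The ratio of the partial eigenvalue sums of $fT$ and $T$ has limit points $\frac13$ and $\frac23$. So different generalized limits give different integrals.

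## 6. Proof of Theorem 4

We use the theorem of Dykema, Figiel, Weiss and Wodzicki [DFWW], in the form given in [K, Theorem 3.1]:

> Let $A$ be a normal operator in an ideal $\mathcal I$ of compact operators, with eigenvalues $z_l$ in order of decreasing modulus. Then $A$ is a finite sum of commutators of elements of $\mathcal I$ with bounded operators if and only if there is $B\in\mathcal I$ with $|z_1+\dots+z_k|\le k\,s_k(B)$ for all $k$.

Here $s_k(B)$ denotes the $k$th singular value.

For similarities, the measure $\nu$ of Section 5 is the product measure with weights proportional to $\lambda_{nj}^\alpha$. Let $f_\sigma$ be the $\nu$-average of $f\circ\pi_0$ over $[\sigma]$, so that $f_\emptyset=\int f\,d\mu_\alpha$. For $u\in\Sigma_n$ and $\xi=(\sigma,i,\pm)$,
$$\sum_j\lambda_{n+1,j}^\alpha(f_{uj}-f_u)=0,\qquad|f_{uj}-f_u|\le Ce^{-a\theta n},\qquad|f(x_\xi)-f_\sigma|\le Cr_\xi^\theta.\tag{13}$$
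Enumerate $E$ as $\xi_1,\xi_2,\dots$ so that $r_{\xi_l}=r_l$, and let $\sigma^l$ be the word of $\xi_l$.

**The main term.** We claim that
$$\Bigl|\sum_{l\le k}r_l^\alpha(f_{\sigma^l}-f_\emptyset)\Bigr|\le Ckr_k^\alpha.\tag{14}$$
Write $f_\sigma-f_\emptyset=\sum_{n<|\sigma|}(f_{\sigma|n+1}-f_{\sigma|n})$. For fixed $n$, group the indices with $|\sigma|>n$ into classes whose members differ only in letter $n+1$.

By (13), the sum of $r_\xi^\alpha(f_{\sigma|n+1}-f_{\sigma|n})$ over a whole class is zero. So a class contributes to the sum over $l\le k$ only if it also contains some $\xi_l$ with $l>k$. All members of such a class have $r_\xi\le e^br_k$. The contribution for this $n$ is therefore at most $Ckr_k^\alpha e^{-a\theta n}$. Summing over $n$ proves (14).

**The remainder.** Put $y_l=r_l^\alpha(f(x_{\xi_l})-f_{\sigma^l})$, so that $|y_l|\le Cr_l^{\alpha+\theta}$. We claim that, for some constant $y$,
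$$\sum_{l\le k}y_l=y+O(kr_k^\alpha).\tag{15}$$

Suppose first that $\alpha+\theta>\overline\delta$, and choose $\beta$ with $\overline\delta<\beta<\alpha+\theta$. By (3) and (I1), $r_l\le Cr_k(k/l)^{1/\beta}$ for $l\ge k$. Hence $\sum_{l>k}|y_l|\le Ckr_k^{\alpha+\theta}$, and we take $y=\sum_ly_l$.

Suppose next that $\underline d=\overline d=d>0$, so that $r_l=l^{-1/d+o(1)}$. Take $y=\sum_l y_l$ if $\alpha+\theta>d$, and $y=0$ otherwise. The error in (15) is then at most $k^{1-(\alpha+\theta)/d+o(1)}$, which is $O(kr_k^\alpha)$.

**Conclusion.** Let $Q$ be the rank one projection onto $\delta_{\xi_1}$, and put
$$A=(f-f_\emptyset)|D|^{-\alpha}-yQ.$$
This operator is diagonal, with entries $A_l=O(r_l^\alpha)$. By (14) and (15), $\sum_{l\le k}A_l=O(kr_k^\alpha)$.

Reordering the entries by decreasing modulus changes this sum by at most $2k$ terms, each of size $O(r_k^\alpha)$. The quoted theorem shows that $A$ is a sum of commutators. Thus $\tau(A)=0$. Since $\tau(Q)=0$, formula (1) follows. ∎

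**Example: the threshold is sharp.** On $[0,1]$ use the maps $\lambda_nx$ and $1-\lambda_n(1-x)$, where $\lambda_n$ equals $\frac14$ and $\frac1{16}$ on alternate ranges $k!\le n<(k+1)!$. Use the pair $(\frac25,\frac35)$. Then $\underline\delta=\underline d=\frac14$ and $\overline\delta=\overline d=\frac12$.

Let $\frac14<\alpha<\alpha+\theta<\frac12$ and $f=\operatorname{dist}(\cdot,F)^\theta$. Then $\int f\,d\mu_\alpha=0$. The positive operator $f|D|^{-\alpha}$ has entries $\asymp r_l^{\alpha+\theta}$, so its trace is infinite. On the other hand, $\alpha>\underline d$ implies $\liminf_k k\,s_k(B)=0$ for every $B\in\mathcal I_\alpha$.

Hence no operator $f|D|^{-\alpha}-yQ$ is a sum of commutators. Every finite rank operator is a multiple of $Q$ modulo commutators. So some singular trace is nonzero on $f|D|^{-\alpha}$, and (1) fails for it.
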